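\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={13.6cm,22.5cm}]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}

\newcommand{\Z}{\operatorname{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\begin{document}
\title{Finite $p$-groups forming a Camina pair with their center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Finite $p$-group, Camina pair, conjugacy class size, nilpotency class}
\subjclass[2020]{20D15, 20E45}

\begin{abstract}
We prove that $|\Z(G)|^2 \le [G:\Z(G)]$ whenever $(G,\Z(G))$ is a Camina pair, which settles a problem of Lewis. Equality forces the nilpotency class to be at most $3$. We also show that the exponent $2$ can be replaced by any constant once the class is large enough.
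\end{abstract}
\maketitle

\section{Introduction}

Let $N$ be a proper non-trivial normal subgroup of a finite group $G$. Then $(G,N)$ is called a \emph{Camina pair} if every $x \in G-N$ is conjugate to all elements of the coset $xN$, and $G$ is called a \emph{Camina group} if $(G,G')$ is such a pair. The condition was introduced by Camina \cite{Camina} in 1978. Beisiegel \cite{Beisiegel} and Macdonald \cite[Theorem 3.2]{Macdonald} showed that a Camina $p$-group of nilpotency class $2$, in which necessarily $G'=\Z(G)$, satisfies
\begin{equation}\label{eq:main}
|\Z(G)|^2 \le [G:\Z(G)].
\end{equation}

In 2012, Lewis \cite{Lewis12} studied all groups $G$ for which $(G,\Z(G))$ is a Camina pair. These are the non-abelian groups in which every non-trivial linear character of the center lies under a unique irreducible character of $G$. He proved that such a group is a $p$-group, that $|\Z(G)| \le [G:G']$, and that $|\Z(G)| < [G':\Z(G)]^3$ if the class exceeds $2$. From this he obtained
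\[
|\Z(G)| < [G:\Z(G)]^{3/4}.
\]
He also proved \eqref{eq:main} when $G/\Z(G)$ is not of exponent $p$, and left open whether it holds in general; see also the survey \cite{Lewis18}. As far as we know, the exponent $3/4$ has not been improved since.

In this paper we prove \eqref{eq:main} in full, and we show that a much stronger inequality holds for groups of large class. We begin with some examples.

The group $\mathcal{H}(q)$ of upper unitriangular $3\times 3$ matrices over $\F_q$ is a Camina group of class $2$, and it attains equality in \eqref{eq:main}. Next, let $q$ be odd and let $\theta$ be a non-trivial automorphism of $\F_q$. Denote by $\mathcal{E}(q,\theta)$ the set $\F_q^3$ with the product
\begin{multline}\label{eq:example}
(a,b,c)(a',b',c') \\
= \big(a+a',\; b+b'+a\theta(a'),\; c+c'+ba'+(aa'+\tfrac12a^2)\theta(a')\big).
\end{multline}
This is a group of class $3$ which forms a Camina pair with its center, and it also attains equality (Lemma \ref{lem:example}). Finally, for an odd prime $p$ and $c \ge 2$, the group
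\begin{equation}\label{eq:metacyclic}
\gen{a,b \mid a^{p^c}=b^{p^{c-1}}=1,\; a^b=a^{1+p}}
\end{equation}
has class $c$ and forms a Camina pair with its center, which has order $p$. So the class is unrestricted here, whereas a Camina $p$-group has class at most $3$ \cite{DS}.

Our first result answers the question of Lewis.

\begin{theorem}\label{thm1}
Let $G$ be a finite $p$-group such that $(G,\Z(G))$ is a Camina pair. Then $|\Z(G)|^2 \le [G:\Z(G)]$. Moreover, the following hold.
\begin{enumerate}[(i)]
\item If equality holds, then $G/\Z(G)$ has exponent $p$ and $G$ has class at most $3$. If in addition $p=2$, then $G$ has class $2$.
\item If $G$ has class $3$, then $|\Z(G)| \le [G':\Z(G)]^2$.
\item If $G$ has class at least $4$, then $|\Z(G)| < [G':\Z(G)]$.
\end{enumerate}
\end{theorem}

By the examples above, the main inequality is sharp for every order of the center, and class $3$ does occur in (i) for every odd prime. The bound in (ii) is attained by $\mathcal{E}(q,\theta)$ when $\theta$ has order $2$.

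The theorem has the following consequence for other Camina pairs.

\begin{cor}\label{cor1}
Let $(G,N)$ be a Camina pair. Suppose that $G$ has a normal Sylow $p$-subgroup $P$ with $N<P$. Then $[N:[N,P]]^2 \le [P:N]$. In particular, if $N$ is a minimal normal subgroup of $G$, then $|N|^2 \le [P:N]$.
\end{cor}

An inequality of the last form, for groups with a Gagola character, is the main step in the work of Lewis \cite{Lewis14} on Snyder's problem about large character degrees.

If $(G,\Z(G))$ is a Camina pair, then every non-central conjugacy class has at least $|\Z(G)|$ elements. In our treatment of groups of large class, nothing else about Camina pairs is used. We therefore state the second result for arbitrary $p$-groups. For a positive integer $k$, define
\[
e_0=1, \qquad e_{r+1}=(2k+1)^{e_r-1}+2 \quad (r \ge 0), \qquad f(k)=2e_{k+1}.
\]

\begin{theorem}\label{thm2}
Let $G$ be a non-abelian finite $p$-group in which every non-central conjugacy class has at least $m$ elements. Suppose that $[G:\Z(G)] \le m^k$ for a positive integer $k$. Then the following hold.
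\begin{enumerate}[(i)]
\item If $k=2$, then $G$ has class at most $3$.
\item The derived length of $G$ is at most $3k+1$.
\item The class of $G$ is less than $f(k)$.
\end{enumerate}
\end{theorem}

In particular, \emph{if $(G,\Z(G))$ is a Camina pair and $G$ has class at least $f(k)$, then $|\Z(G)|^k<[G:\Z(G)]$.} These bounds depend neither on $p$ nor on $m$. They may be compared with Ishikawa's theorem \cite{Ishikawa} that a $p$-group with two class sizes has nilpotency class at most $3$, and with the bounds for the class in terms of the difference between the largest and the smallest breadth \cite{Mann15}. In Theorem \ref{thm2} only a ratio of logarithms is assumed to be bounded.

The proof has parallels with the classification of $p$-groups of conjugate type $\{1,p^3\}$ by Naik and Yadav \cite{NY}. They exclude the higher class by producing a commutator with too few conjugates. They replace the remaining groups by central quotients of Ito's group \cite{Ito}, the relatively free group of class $2$ and exponent $p$. There the condition on class sizes says that a certain polynomial over $\F_p$ has no root. Our proof has two similar steps, the second of which uses this last idea. The first rests on a general estimate for the number of conjugates of a commutator (Lemma \ref{lem:key}); comparisons of this kind also underlie \cite{Ishikawa} and \cite{Mann06}. In the second step, the passage to Ito's group is made in \cite{NY} by isoclinism, which is not available for groups of class $3$. We instead correct the commutator map so that it becomes bilinear (Lemma \ref{lem:linear}).

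The function $f$ grows very fast, and we do not expect it to be close to the truth. The groups \eqref{eq:metacyclic} show only that the best bound is at least linear in $k$.
\smallskip

\noindent{\bf Question.} Under the hypotheses of Theorem \ref{thm2}, is the class of $G$ bounded by a linear function of $k$?
\smallskip

We close this section with notation. All groups are finite. We write $x^g=g^{-1}xg$, $[x,y]=x^{-1}x^y$ and $[x,y,z]=[[x,y],z]$. For $H \le G$, the set of conjugates of $x$ under $H$ is $x^H$. When the group $G$ is clear from the context, $\gamma_i$ and $\Z_i$ denote the terms of its lower and upper central series, so that $\gamma_2=G'$ and $\Z_1=\Z(G)$. The terms of the derived series are $G^{(i)}$, with $G^{(0)}=G$.

\section{Preliminaries}

We freely use the identities
\[
[xy,z]=[x,z]^y[y,z], \qquad [x,yz]=[x,z][x,y]^z,
\]
the three subgroups lemma, and the relations $[\gamma_i,\gamma_j]\le\gamma_{i+j}$ and $[\gamma_i,\Z_i]=1$. We also use that a maximal abelian normal subgroup of a $p$-group is its own centralizer. All of these can be found in \cite{Isaacs}.

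The following construction is due to Baer \cite{Baer}.

\begin{proposition}\label{prop:baer}
Let $X$ be a $p$-group of class at most $2$, where $p$ is odd. Then $x+y=xy[x,y]^{-1/2}$ defines an abelian group structure on $X$, in which $nx=x^n$ for all integers $n$.
\end{proposition}

The next result is the form of \eqref{eq:main} proved in \cite{Beisiegel} and \cite{Macdonald}. We include the short proof.

\begin{proposition}\label{prop:pfaffian}
Let $V$ and $U$ be non-zero finite dimensional vector spaces over $\F_p$, and let $\beta:V\times V\to U$ be an alternating bilinear map. Suppose that $\beta(v,\cdot)$ is surjective for every non-zero $v\in V$. Then $2\dim U\le\dim V$.
\end{proposition}

\begin{proof}
For every non-zero $\lambda\in U^*$, the alternating form $\lambda\circ\beta$ is non-degenerate. Hence $n=\dim V$ is even. With respect to a fixed basis of $V$, the Pfaffian of $\lambda\circ\beta$ is a homogeneous polynomial of degree $n/2$ in the coordinates of $\lambda$, and it has no non-trivial zero over $\F_p$. By Chevalley's theorem \cite{Chevalley}, the number of variables is at most the degree.
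\end{proof}

The following facts are due to Lewis \cite{Lewis12}. Again we give proofs.

\begin{proposition}\label{prop:lewis}
Let $Z=\Z(G)$, and suppose that $(G,Z)$ is a Camina pair. Then $G$ is a $p$-group for some prime $p$, and $Z$ is an elementary abelian subgroup of $G'$. If $G/Z$ is not of exponent $p$, then $[G:Z]\ge p^2|Z|^2$.
\end{proposition}

\begin{proof}
Every element of $Z$ is a commutator, so $Z \le G'$. Let $p$ be any prime dividing $[G:Z]$, and let $xZ$ have order $p$. Given $z\in Z$, choose $g$ with $x^g=xz$. Then $x^p=(x^p)^g=x^pz^p$, so $z^p=1$. Thus $Z$ has exponent $p$. As $Z\ne1$, there is only one such prime, and $G$ is a $p$-group.

For $x\in G-Z$, put $D(x)=\{g\in G\mid [x,g]\in Z\}$. This subgroup acts transitively on $xZ$ by conjugation, so $[D(x):C_G(x)]=|Z|$. Suppose now that $x^p\notin Z$. Since $Z$ has exponent $p$, the subgroup $D(x)$ centralizes $x^p$. The chain
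\[
Z<\gen{x}Z\le C_G(x)<D(x)\le C_G(x^p)<D(x^p)
\]
then gives $[G:Z]\ge p^2|Z|^2$.
\end{proof}

\section{Key Lemmas}

We first estimate the number of conjugates of a commutator.

\begin{lemma}\label{lem:key}
Let $P$ and $Q$ be normal subgroups of a group $G$, and let $x\in P$ and $y\in Q$. Then
\[
\big|[x,y]^G\big|\le \big[[P,G]:C_{[P,G]}(y)\big]\cdot\big[[Q,G]:C_{[Q,G]}(P)\big].
\]
\end{lemma}

\begin{proof}
Put $R=C_Q(P)$, a normal subgroup of $G$, and let $H=\{h\in G\mid y^h\in yR\}$. All conjugates of $y$ lie in $y[Q,G]$. Hence
\[
[G:H]\le \big[[Q,G]R:R\big]=\big[[Q,G]:C_{[Q,G]}(P)\big].
\]
For $x'\in P$ and $r\in R$ we have $[x',yr]=[x',r][x',y]^r=[x',y]$, because $[x',y]\in P$. Let $h\in H$, and write $x^h=wx$ with $w\in[P,G]$. Then
\[
[x,y]^h=[wx,y]=[w,y]^x[x,y].
\]
The element $[w,y]=(y^w)^{-1}y$ takes at most $[[P,G]:C_{[P,G]}(y)]$ values. The result follows, since $|u^G|\le[G:H]\,|u^H|$ for every $u\in G$.
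\end{proof}

In the next five results, $G$ is a non-abelian $p$-group, $Z=\Z(G)$, and every non-central conjugacy class of $G$ has at least $m$ elements. Choosing $x$ and $y$ with $[x,y]\notin Z$ in Lemma \ref{lem:key}, we obtain the following.

\begin{cor}\label{cor:key}
If $P$ and $Q$ are normal subgroups of $G$ with $[P,Q]\not\le Z$, then
\[
m\le \big[[P,G]:C_{[P,G]}(Q)\big]\cdot\big[[Q,G]:C_{[Q,G]}(P)\big]\le [P:C_P(Q)]\,[Q:C_Q(P)].
\]
\end{cor}

\begin{lemma}\label{lem:class}
Let $c$ be the class of $G$. Then the following hold.
\begin{enumerate}[(i)]
\item $[G:G'Z]\ge m$.
\item If $c\ge3$, then $[G'Z:Z]^2\ge m$.
\item If $c\ge4$, then $[G'Z:Z]\ge pm$, and hence $[G:Z]\ge pm^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma_c\ne1$, there is an element $u\in\gamma_{c-1}-Z$. It is centralized by $G'Z$, which proves (i). Part (ii) is Corollary \ref{cor:key} with $P=Q=G$.

Let $c\ge4$. As $\gamma_{c-1}\not\le Z$, we can choose $x\in G$ and $y\in\gamma_{c-2}$ with $[x,y]\notin Z$. Then $y\notin\gamma_{c-1}Z$, for otherwise $[x,y]\in\gamma_c\le Z$. Since $c\ge4$, we have $y\in G'$ and $[\gamma_{c-1},y]\le\gamma_{2c-3}=1$. Thus $\gen{y}\gamma_{c-1}Z$ is a subgroup of $G'Z$ which centralizes $y$ and properly contains $\gamma_{c-1}Z$. Lemma \ref{lem:key}, applied with $P=G$ and $Q=\gamma_{c-2}$, gives
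\[
m\le [G'Z:\gen{y}\gamma_{c-1}Z]\,[\gamma_{c-1}Z:Z]\le \frac1p\,[G'Z:Z].
\]
Together with (i), this proves (iii).
\end{proof}

\begin{lemma}\label{lem:derived}
Let $Q$ be a normal subgroup of $G$ with $[Q,G]\not\le Z$. Then
\[
m\le [C_G(Q'):C_G(Q)]\,[QZ:Q''Z].
\]
\end{lemma}

\begin{proof}
For a normal subgroup $S$, let $D(S)$ be the preimage in $G$ of the centralizer of $SZ/Z$ in $G/Z$. It is normal in $G$, and the three subgroups lemma gives
\[
C_G(S)\le D(S)\le C_G(S').
\]
By hypothesis $D(Q)<G$. Let $P/D(Q)$ be the center of $G/D(Q)$. Then $P>D(Q)$, so $[P,Q]\not\le Z$ and Corollary \ref{cor:key} applies.

Since $[P,G]\le D(Q)\le C_G(Q')$, the first factor in that corollary is at most $[C_G(Q'):C_G(Q)]$. Moreover $[P,Q,Q]\le[D(Q),Q]\le Z$. The three subgroups lemma in $G/Z$ now gives $P\le D(Q')\le C_G(Q'')$. So $Q''Z$ centralizes $P$, and the second factor is at most $[QZ:Q''Z]$.
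\end{proof}

The next two lemmas concern an abelian normal subgroup $M$ of $G$ containing $Z$. In their proofs we write $M$ additively and view it as a right $\mathbb{Z}G$-module under conjugation, so that $[v,g]=v(g-1)$.

\begin{lemma}\label{lem:socle}
Suppose that $[G:Z]\le m^k$. Let $M\ge Z$ be an abelian normal subgroup of $G$, and let $A$ be a normal subgroup with $[M,[A,G]]\le Z$. Define $M_0=Z$ and
\[
M_{s+1}=\{v\in M\mid [v,a]\in M_s \text{ for all } a\in A\}.
\]
Then $M_{2k+1}=M$.
\end{lemma}

\begin{proof}
Each $M_s$ is normal in $G$. Since $G$ is nilpotent, the series increases strictly until it reaches $M$. Let $W$ be the set of endomorphisms $g-1$ of $M$ with $g\in[A,G]$. Each of them maps $M$ into $Z$ and annihilates $Z$. Therefore $g\mapsto g-1$ is a homomorphism from $[A,G]$ onto $W$, regarded as an additive group, and
\[
|W|\le[G:C_G(M)]\le[G:M].
\]
For $x\in G$ and $g\in[A,G]$ we have, as endomorphisms of $M$,
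\[
x(g-1)=(xgx^{-1}-1)x=xgx^{-1}-1,
\]
because $x$ acts trivially on $Z$. So $W$ is closed under left multiplication by $\mathbb{Z}G$. Put $W_s=\{w\in W\mid M_sw=0\}$. We claim that
\begin{equation}\label{eq:window}
m\le[M_{s+2}:M_s]\,[W_s:W_{s+2}] \qquad\text{whenever } M_{s+1}\ne M.
\end{equation}

Choose $y\in M_{s+2}-M_{s+1}$. There are $a_1,\dots,a_s,a\in A$ such that
\[
u=y\tau(a-1)\notin Z, \qquad\text{where } \tau=(a_1-1)\cdots(a_s-1).
\]
Here $\tau=1$ if $s=0$. Note that $M_s\tau\le Z$. Let $H$ be the stabilizer in $G$ of the coset $y+M_s$, so that $[G:H]\le[M_{s+2}:M_s]$.

Let $h\in H$. Then $uh=(yh)\tau^h(a^h-1)$, where $\tau^h=(a_1^h-1)\cdots(a_s^h-1)$. Since $[A,G]$ acts trivially on $M/Z$, the elements $\tau^h$ and $\tau$ induce the same map on $M/Z$. Also $yh-y\in M_s$. Hence $(yh)\tau^h\equiv y\tau \pmod Z$. As $a^h-1$ annihilates $Z$, we get
\[
uh=y\tau(a^h-1)=u+yw_h, \qquad\text{where } w_h=\tau a([a,h]-1).
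\]
Now $w_h\in W$ by the first paragraph, and $w_h\in W_s$ because $M_s\tau\le Z$. Furthermore $yw_h$ depends only on the coset $w_h+W_{s+2}$. So $u$ has at most $[W_s:W_{s+2}]$ conjugates under $H$. Since $u$ has at least $m$ conjugates under $G$, this proves \eqref{eq:window}.

Suppose that $M_{2k+1}\ne M$. Multiplying \eqref{eq:window} over $s=0,2,\dots,2k$ gives
\[
m^{k+1}\le[M:Z]\,|W|\le[G:Z]\le m^k.
\]
This is impossible, because $m^k\ge[G:Z]>1$.
\end{proof}

\begin{lemma}\label{lem:length}
Suppose that $[G:Z]\le m^k$. Let $M\ge Z$ be an abelian normal subgroup of $G$ with $[M,\gamma_i]\le Z$, where $i \ge 1$. Then $M\le\Z_{\ell+1}$ for $\ell=(2k+1)^{i-1}$.
\end{lemma}

\begin{proof}
By the \emph{height} of a $G$-module we mean the least $t\ge0$ such that the $t$-th power of the augmentation ideal annihilates it. We must show that $M/Z$ has height at most $(2k+1)^{i-1}$. This is clear for $i=1$.

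Assume the assertion for $i$, and let $[M,\gamma_{i+1}]\le Z$. Apply Lemma \ref{lem:socle} with $A=\gamma_i$. Since $[M_1,\gamma_i]\le Z$, the module $M_1/M_0$ has height at most $(2k+1)^{i-1}$ by induction.

For $a\in A$, the map $a-1$ is a $G$-endomorphism of $M/Z$, because $[A,G]$ acts trivially there. For $s\ge1$, these maps induce $G$-homomorphisms
\[
M_{s+1}/M_s\longrightarrow M_s/M_{s-1}
\]
whose kernels intersect trivially. So the height of $M_{s+1}/M_s$ is at most that of $M_s/M_{s-1}$. Thus each factor has height at most $(2k+1)^{i-1}$. As $M_{2k+1}=M$, the height of $M/Z$ is at most $(2k+1)^i$.
\end{proof}

We now turn to Camina pairs of small class.

\begin{lemma}\label{lem:linear}
Let $G$ be a $p$-group of class at most $3$ with center $Z$. Suppose that $(G,Z)$ is a Camina pair and that $G/Z$ has exponent $p$. Then there are an $\F_p$-vector space $V$ of order $[G:Z]$ and an alternating bilinear map $\beta:V\times V\to Z$ such that $\beta(v,\cdot)$ is surjective for every non-zero $v\in V$.
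\end{lemma}

\begin{proof}
By Proposition \ref{prop:lewis}, $Z$ is an elementary abelian subgroup of $G'$. If $G$ has class $2$, take $V=G/Z$ and let $\beta$ be induced by commutation.

Assume that $G$ has class $3$. Then $G/Z$ is non-abelian of exponent $p$, so $p$ is odd. The subgroup $G'$ is abelian. For $x,y\in G$ we have
\[
1=[x^p,y]=[x,y]^p[x,y,x]^{\binom p2}=[x,y]^p.
\]
So $G'$ is elementary abelian, and we write it additively.

Put $T(x,y,z)=[x,y,z]\in Z$. This depends only on the cosets of $x$, $y$, $z$ modulo $G'$, and it is a homomorphism in each variable. It satisfies $T(x,y,z)=-T(y,x,z)$, and the Hall--Witt identity gives
\begin{equation}\label{eq:jacobi}
T(x,y,z)+T(y,z,x)+T(z,x,y)=0.
\end{equation}
Define
\[
\{x,y\}=[x,y]-\tfrac12T(x,y,x)-\tfrac12T(x,y,y)\in G'.
\]
This element depends only on $xZ$ and $yZ$. Clearly $\{x,x\}=0$ and $\{y,x\}=-\{x,y\}$.

Let $V$ be the set $G/Z$ with the addition of Proposition \ref{prop:baer}. It is a vector space over $\F_p$. The sum of $xZ$ and $x'Z$ is $sZ$, where $s=xx'w$ and $w$ is the element $-\frac12[x,x']$ of $G'$. Since $G'$ is abelian,
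\[
[s,y]=[xx',y]+[w,y]=[x,y]+T(x,y,x')+[x',y]-\tfrac12T(x,x',y).
\]
Expanding $T(s,y,s)$ and $T(s,y,y)$, we find that
\begin{align*}
\{s,y\}-\{x,y\}-\{x',y\}
&=T(x,y,x')-\tfrac12T(x,x',y)-\tfrac12T(x,y,x')-\tfrac12T(x',y,x)\\
&=\tfrac12\big(T(x,y,x')+T(y,x',x)+T(x',x,y)\big),
\end{align*}
which is zero by \eqref{eq:jacobi}. Hence $\{\,,\,\}$ induces an alternating bilinear map $V\times V\to G'$. Let $\beta$ be its composite with a linear projection of $G'$ onto $Z$.

Finally, let $x\in G-Z$ and $z\in Z$. By the Camina condition, $[x,y]=z$ for some $y\in G$. As $z$ is central, both correction terms in $\{x,y\}$ vanish. Therefore $\beta(xZ,yZ)=z$.
\end{proof}

For odd $p$, the lemma can be read in terms of Ito's group $F$ on $\dim V$ generators, whose commutator subgroup is $\Lambda^2V$. The map $\beta$ gives a surjection $F'\to Z$. The quotient of $F$ by its kernel is a Camina group of class $2$ with the same order as $G$ and with center isomorphic to $Z$.

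It remains to verify the example from the introduction.

\begin{lemma}\label{lem:example}
The product \eqref{eq:example} makes $E=\mathcal{E}(q,\theta)$ a group of class $3$. Its center $Z$ has order $q$ and index $q^2$, and $(E,Z)$ is a Camina pair. If $\theta$ has order $2$, then $[E':Z]^2=q$.
\end{lemma}

\begin{proof}
Put $g(a,a')=(aa'+\frac12a^2)\theta(a')$. Associativity amounts to the identity
\[
g(a_1,a_2)+g(a_1+a_2,a_3)+a_1\theta(a_2)a_3=g(a_2,a_3)+g(a_1,a_2+a_3),
\]
which follows by comparing the coefficients of $\theta(a_2)$ and $\theta(a_3)$. The element $(0,0,0)$ is an identity, and inverses are found by solving for one coordinate at a time.

The subgroup $Z=\{(0,0,c) \mid c \in \F_q\}$ is central. For $t\in\F_q$ we have
\[
[(a,b,c),(0,t,0)]=(0,0,-at), \qquad [(0,b,c),(t,0,0)]=(0,0,bt).
\]
So every $x\notin Z$ is conjugate to all elements of $xZ$. In particular $Z=\Z(E)$.

Modulo $Z$, the commutator of $(a,b,c)$ and $(a',b',c')$ is $(0,\,a\theta(a')-a'\theta(a),\,0)$. Since $\theta\ne1$, the group $E/Z$ has class $2$, and so $E$ has class $3$. If $\theta$ has order $2$, the middle coordinate lies in the additive group $\{v\mid\theta(v)=-v\}$, which has order $q^{1/2}$. Hence $[E':Z]^2\le q$, and equality holds by Lemma \ref{lem:class}(ii).
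\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $Z=\Z(G)$. By Proposition \ref{prop:lewis} we have $Z\le G'$. Every non-central class of $G$ contains a coset of $Z$, so Lemma \ref{lem:class} applies with $m=|Z|$. It gives assertions (ii) and (iii). It also shows that
\[
[G:Z]\ge p|Z|^2 \qquad\text{if $G$ has class at least $4$.}
\]
If $G/Z$ is not of exponent $p$, then $[G:Z]\ge p^2|Z|^2$ by Proposition \ref{prop:lewis}.

In the remaining case, $G$ has class at most $3$ and $G/Z$ has exponent $p$. Lemma \ref{lem:linear} and Proposition \ref{prop:pfaffian} then give $|Z|^2\le|V|=[G:Z]$.

Thus the inequality always holds, and equality is possible only in the last case. If $p=2$ in that case, then $G/Z$ is abelian. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $x\in P-N$, and let $S$ be the stabilizer of the coset $xN$ under conjugation by $G$. By the Camina condition, $S$ is transitive on $xN$. Since $|xN|$ is a power of $p$, the Sylow $p$-subgroup $S\cap P$ of $S$ is also transitive on $xN$. Hence $(P,N)$ is a Camina pair.

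Put $\overline P=P/[N,P]$ and $\overline N=N/[N,P]$. Then $\overline N$ is a non-trivial central subgroup of $\overline P$, and $(\overline P,\overline N)$ is a Camina pair. No element outside $\overline N$ is central, so $\overline N=\Z(\overline P)$. Theorem \ref{thm1} gives $|\overline N|^2\le[P:N]$.

If $N$ is minimal normal in $G$, then $[N,P]=1$, since $[N,P]$ is normal in $G$ and properly contained in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $Z=\Z(G)$. Assertion (i) follows from Lemma \ref{lem:class}(iii).

For (ii), let $d$ be the derived length of $G$. We may assume that $d\ge3$. Let $0\le j\le d-2$. We claim that $[G^{(j)},G]\not\le Z$. Otherwise $G^{(j)}\le\Z_2$. For $j=0$ this makes $G$ metabelian. For $j\ge1$ it makes $G^{(j)}$ abelian, since $\Z_2$ centralizes $G'$. Both are impossible. So Lemma \ref{lem:derived} gives
\[
m\le\big[C_G(G^{(j+1)}):C_G(G^{(j)})\big]\,\big[G^{(j)}Z:G^{(j+2)}Z\big].
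\]
Multiply these inequalities over $j=0,\dots,d-2$. The first factors have product at most $[G:Z]$, and the second factors have product at most $[G:Z]^2$. Hence $m^{d-1}\le[G:Z]^3\le m^{3k}$, which proves (ii).

For (iii), let $M$ be a maximal abelian normal subgroup of $G$, so that $Z\le M=C_G(M)$. Let $t$ be the least integer with $M\le\Z_t$. Then $\gamma_t$ centralizes $M$, and therefore $\gamma_t\le M\le\Z_t$. It follows that $\gamma_{2t}=1$. So it is enough to show that $t<e_{k+1}$.

Suppose that $t\ge e_{k+1}$, and put $L_s=M\cap\Z_s$. For $1\le s\le t$, the $p$-group $G$ fixes a non-trivial element of $M/L_{s-1}$, and hence $L_s\not\le\Z_{s-1}$.

Fix $r$ with $0\le r\le k$, and put $i=e_r$ and $s=e_{r+1}$. Then $s-1=(2k+1)^{i-1}+1$. Lemma \ref{lem:length}, applied to $L_s$, shows that $[\gamma_i,L_s]\not\le Z$. Now $\gamma_sM$ centralizes $L_s$, and $L_i$ centralizes $\gamma_i$. So Corollary \ref{cor:key}, with $P=\gamma_i$ and $Q=L_s$, gives
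\[
m\le[\gamma_{e_r}M:\gamma_{e_{r+1}}M]\,[L_{e_{r+1}}:L_{e_r}].
\]
Multiplying over $r=0,\dots,k$, and using $L_{e_0}=Z$, we obtain
\[
m^{k+1}\le[G:M]\,[M:Z]=[G:Z]\le m^k.
\]
This contradiction completes the proof.
\end{proof}

\end{document}
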